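\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bs}{\boldsymbol}
\newcommand{\hx}{\hat{\boldsymbol x}}
\newcommand{\hp}{\hat{\boldsymbol p}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Dynamical charges in light cones:\\ quenched infrared clouds and Gauss's law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Electrically charged states whose gauge bridges extend to light-like infinity are studied in a local quantum field theory with an arbitrary quantum current. Back-reaction and vacuum polarization are included, and no expansion in the coupling is used. The operators creating the bridges are assumed to factorize causally and to depend regularly on weak currents. It is shown that bridges of equal total charge induce unitarily equivalent representations of the light cone algebra, provided the continuous part of the K\"all\'en--Lehmann measure has a finite logarithmic moment at mass zero. This condition is optimal. The resulting charge classes are Lorentz invariant and can be localized in any hypercone. If the vacuum polarization has finite slope at zero momentum, the electric flux converges to the renormalized charge in every later light cone. In the presence of photons, the total charge is then the only superselection rule among these states.
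\end{abstract}

\section{Introduction}

We determine in this article which charged states of an interacting electromagnetic field can be told apart in a future directed light cone. In Minkowski space, Gauss's law ties a charge to a flux reaching infinity. The angular distribution of this flux is superselected, so each value of the charge comes with uncountably many sectors, and Lorentz symmetry is broken \cite{Bu82,FMS}. Buchholz and Roberts \cite{BR}, building on \cite{Bu82}, proposed that these distinctions disappear in a light cone. Their theory of charge classes starts from two expectations. First, if a charge is created by sending its partner to light-like infinity, the class of the resulting state should not depend on the route taken. Second, the value of the charge should remain measurable in every later light cone.

\medskip
Normality on light cones has been established for the algebra of the free field. Cadamuro and Dybalski \cite{CaDy} treated coherent states, including those arising in the Pauli--Fierz model. Buchholz, Ciolli, Ruzzi and Vasselli \cite{BCRV} carried out the transport to light-like infinity for external charges and showed that its radiation is described in light cones by Fock states. They suggested that this does not hinge on the absence of back-reaction. The proofs in both articles use the Weyl relations and the timelike commutativity of the free field, which are lost in the presence of interaction. There, the freedom to choose the route has served as a hypothesis \cite{BR,AD}.

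\medskip
We prove both expectations for states created with gauge bridges. The field satisfies the homogeneous Maxwell equations, and its current is arbitrary. The Weyl operators of \cite{BCRV} are replaced by unitaries which obey a weak form of Bogoliubov's factorization rule and have the field as their first derivative. The only infrared assumption concerns the mass distribution $\mu=Z\delta_0+\mu_c$ in the vacuum two-point function of the field. If
\be\label{L}
\int_0^1 d\mu_c(M)\,\log(1/M)<\infty\,,
\ee
then bridges of equal charge are equivalent in the light cone (Theorem~\ref{t.1}). For every measure violating \eqref{L} there is a theory in which this fails (Proposition~\ref{p.sharp}). If moreover
\be\label{U}
\int_0^1 d\mu_c(M)\,M^{-2}<\infty
\ee
and $Z>0$, then bridges of different charge are disjoint in all later light cones (Theorem~\ref{t.3}). The integral \eqref{U} is the low mass contribution to the Uehling term of the Lamb shift. With massive electrons, the Euler--Heisenberg Lagrangian leads one to expect $\mu_c((0,M])=O(M^8)$, far more than is needed.

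\medskip
The argument rests on a simple observation. A change of the bridge acts by automorphisms of the light cone algebra. Its effect on the vacuum state is therefore controlled in norm, to all orders, by the linear response and a summable local correction. The linear response is a two-point function. Its divergent part can be traded for asymptotic photons emitted in the past cone, which obey Huygens's principle also in interacting theories.

\medskip
Sect.~\ref{s2} states the assumptions and defines the charged automorphisms. Their equivalence is proved in Sect.~\ref{s3}, and the flux is analyzed in Sect.~\ref{s4}. The conclusions comment on the scope of the results. Three appendices contain the proofs of the lemmas and the counterexample.

\section{Interacting fields and gauge bridges}\label{s2}

We write $t=x_0$, $r=|\bs x|$, $\hx=\bs x/r$ and $\tau=\sqrt{x^2}$, and denote by $V$ the open forward light cone. Currents $m$ are real vector fields and two-forms $f$ are real antisymmetric tensor fields. Their divergences are $\delta m=\partial_\mu m^\mu$ and $(\delta f)^\mu=\partial_\nu f^{\mu\nu}$. The symbol $\lesssim$ denotes inequality up to a constant factor, and $\doteq$ equality up to a phase. We make three assumptions.

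\medskip\noindent
(I) \emph{Observables.} There is a local net of von Neumann algebras $\fA(\cO)$ on a separable Hilbert space $\cH$, indexed by the bounded open regions. Each $\fA(\cO)$ is generated by the algebras of the double cones in $\cO$. The Poincar\'e group acts covariantly by $\alpha=\mathrm{Ad}\,U$, the spectrum condition holds, and the vacuum vector $\Omega$ is unique and cyclic for each $\fA(\cO)$. For unbounded $N$, the C*-algebra $\fA(N)$ is generated by the $\fA(\cO)$ with $\overline\cO\subset N$, whose elements are called local in $N$. We put $\fM=\fA(V)''$.

\medskip\noindent
(II) \emph{Field.} There is a covariant Wightman two-form $F$ with $dF=0$. If $\supp f\subset\cO$, the closure of $F(f)=\frac12\int F_{\mu\nu}f^{\mu\nu}$ is selfadjoint and affiliated with $\fA(\cO)$.

\medskip
The vector $F(f)\Omega$ is orthogonal to $\Omega$ and depends only on $\delta f$. The K\"all\'en--Lehmann representation reads
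\be\label{KL}
\|F(f)\Omega\|^2=\int\! d\mu(M)\,\|\delta f\|_M^2\,,\qquad
\|n\|_M^2=\int\!\frac{d\bs p}{(2\pi)^3\,2\omega}\Big(|\tilde{\bs n}_T|^2+\frac{M^2}{\omega^2}|\tilde n_L|^2\Big).
\ee
Here $\omega=p_0=\sqrt{\bs p^2+M^2}$, and $\tilde{\bs n}_T,\tilde n_L$ are the transverse and longitudinal parts of $\int dx\,e^{ipx}\bs n(x)$. The measure $\mu=Z\delta_0+\mu_c$ is tempered, and $\mu_c$ is its restriction to $M>0$. We call $\mu_c$ the continuous part, although atoms are allowed.

\medskip\noindent
(III) \emph{Bridge operators.} A set $\cQ\ni0$ of real test functions in $V$ lists the charge distributions that the matter fields can create. It is stable under Lorentz transformations and change of sign. A sum of two functions with spacelike separated supports lies in $\cQ$ if and only if both do. A test current $m$ in $V$ is \emph{admissible} if $\delta m\in\cQ$. For each such $m$ there is a unitary $S(m)$, with $S(0)=1$, such that the following holds.
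\begin{enumerate}
\item[(a)] $S(m)$ belongs to the algebra of any double cone containing $\supp m$. It commutes with $\fA(\cO)$ if $\cO$ is spacelike to $\supp m$, and $\alpha_\Lambda(S(m))\doteq S(\Lambda m)$ for Lorentz transformations $\Lambda$.
\item[(b)] Let $m_1$ and $m_2$ have their supports in two spacelike separated compact sets whose union contains $\supp\delta m_0$. Then, if all arguments are admissible,
\be\label{fact}
S(m_1+m_0+m_2)\doteq S(m_1+m_0)\,S(m_0)^*\,S(m_0+m_2)\,.
\ee
\item[(c)] For each double cone $\cO$ with closure in $V$ there is a continuous seminorm $|\cdot|$ on test currents such that
\be\label{reg}
\|S(m)^*S(m+n)\Omega-\Omega-iF(f)\Omega\|\le|n|\,(|m|+|n|)
\ee
whenever $m$ and $n=\delta f$ are conserved, have support in $\cO$, and $|m|,|n|\le1$.
\end{enumerate}

Heuristically, $S(m)$ is the ordered exponential of $i\int A_\mu m^\mu$, made gauge invariant by charged matter fields at the sources of $m$. It is a local observable, which is the sense in which the charges are dynamical. Condition (b) is the spacelike case of Bogoliubov's causality condition \cite{BoSh}. The Weyl relations imply it. Condition (c) is a second order Taylor estimate for weak currents in a fixed bounded region, and imposes nothing at large distances. The choice $\cQ=\{0\}$ is allowed and describes neutral infrared clouds.

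\medskip
We use three known results. Let $P$ project onto the photon space, spanned by the mass zero parts of the vectors $F(f)\Omega$. Let $\cH_\pm$ be the closed real span of the vectors $PF(f)\Omega$ with $\supp f\subset\pm V$, and let $\sigma(k,k')=2\,\mathrm{Im}\langle k,k'\rangle$.

First, $\fM$ is either $\mathcal B(\cH)$ or a factor of type III \cite{Lo}, cf.\ \cite[Sect.~3]{BR}.

Second, $\cH_+$ is a standard subspace of $P\cH$ with symplectic complement $\cH_-=J\cH_+$, where $J$ is its modular conjugation. Its modular group $\Delta^{is}$ acts by the dilations $e^{-2\pi s}$ \cite{Bu78,Hi}. Since $J\xi=\Delta^{1/2}\xi$ for $\xi\in\cH_+$ and $2(1-\sqrt z)\le-\log z$, one has
\be\label{ent}
\|\xi-J\xi\|^2\le-\langle\xi,\log\Delta\ \xi\rangle\,,\qquad \xi\in\cH_+\,.
\ee
The right hand side is the entropy of $\xi$ studied in \cite{CLR}.

Third, by Buchholz's collision theory \cite{Bu77}, the massless particles generate a Fock space in $\cH$ on which outgoing Weyl operators act. Those localized in $V+x$ belong to $\fA(V+x)''$. For $k\in U(x)\cH_-$, the Weyl operator $W(k)=e^{iX(k)}$ extends to a unitary on $\cH$ which commutes with $\fA(V+x)$ (Huygens's principle). One has $X(k)\Omega=k$ and $W(k)W(k')=e^{-i\sigma(k,k')/2}W(k+k')$. In particular, if $\Phi$ is selfadjoint and affiliated with $\fM$, with $\Omega$ in its domain, the joint spectral theorem gives
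\be\label{comm}
\|(e^{i\Phi}-W(k))\Omega\|\le\|\Phi\Omega-k\|\,,\qquad k\in\cH_-\,.
\ee

\medskip
We turn to the charged states. A \emph{slab} is a region $\Sigma=\{x\in V:\tau_1\le\tau\le\tau_2\}$ with $0<\tau_1<\tau_2$. A smooth tensor field $T$ with support in a slab has \emph{order} $k$ if, for all $N$ and all compact $K\subset V$,
\be
\|\Lambda^{-1}T\|_{C^N(K)}\lesssim(\Lambda^0{}_0)^{-k}
\ee
uniformly in the Lorentz transformations $\Lambda$. Thus $T$ and its derivatives decay like $t^{-k}$ in the local rest frames of the time shells. A \emph{bridge} is a current $m$ of order $2$ with $\delta m\in\cQ$. Its \emph{charge} is $q=\int dx\,\delta m(x)$. We always work in a slab that contains the slabs of the given bridges in its interior.

Order $2$ is the decay of a Coulomb field. The currents $m_\infty$ of \cite[Sect.~3]{BCRV} have it. So does the radial current
\be\label{radial}
\vartheta(\tau)\,\varsigma(\hx)\,r^{-2}\,(r,t\hx)/\tau
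\ee
away from $r=0$, where $\vartheta$ is a test function on $\RR_+$ with integral $1$ and $\varsigma$ is smooth. This current is conserved there and carries the flux $\int d\hx\,\varsigma$.

Fix a smooth $\chi$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and put $\chi_R(x)=\chi(t/R)$. Multiplication by $\chi_R$ preserves the order, uniformly in $R\ge1$. A \emph{closure} of a bridge $m$ at radius $R$ is an admissible test current $\hat m$ in the slab which equals $m$ for $t<R$. The following lemma, proved in Appendix~\ref{aA}, is a variant of the algebraic adiabatic limit \cite{BrFr}.

\begin{lemma}\label{l.auto}
Let $m$ be a bridge, $\cO$ a double cone with closure in $V$, and $B\in\fA(\cO)$. The operator
\be
\beta_m(B)=S(\hat m)^*\,B\,S(\hat m)
\ee
is the same for all closures of sufficiently large radius, and $\beta_m$ extends to an automorphism of $\fA(V)$. Both $\beta_m^{\pm1}(B)$ are local in $V$. Their localization region and the required radius depend only on $\cO$, $\delta m$ and the slab. Moreover:
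\begin{enumerate}
\item[(i)] $\beta_m$ fixes all observables spacelike to $\supp m$, and $\beta_{\Lambda m}=\alpha_\Lambda\beta_m\alpha_\Lambda^{-1}$.
\item[(ii)] If two bridges differ by a test current, their automorphisms differ by the adjoint action of a unitary which is local in $V$.
\end{enumerate}
\end{lemma}

We regard $\beta_m$ as a representation of $\fA(V)$ on $\cH$. Its normal states form the charge class of the bridge.

\section{Infrared clouds in light cones}\label{s3}

Two bridges of equal charge differ, outside a bounded region, by a conserved current $\delta f$. The two-form $f$ describes a surface spanned between them and has order $1$. The vectors $\xi_R=F(\chi_Rf)\Omega$ are in general unbounded in $R$, which is the infrared divergence. The next lemma, proved in Appendix~\ref{aB}, shows that they stay within a bounded distance of photons localized in the past cone.

\begin{lemma}\label{l.lin}
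Assume \eqref{L}. Let $f$ have order $1$ and $\delta f$ order $2$. Then the vectors $\zeta_R=\xi_R-JP\xi_R$ are bounded uniformly in $R\ge1$.
\end{lemma}

We also need the response of the field in the presence of a bridge. We divide the slab into cells of unit proper size, of which there are $O(R^2)$ with $R\le t\le2R$. In each cell, the deviation from linear response is bounded by the product of the background current and the two-form, hence by $t^{-3}$. These bounds are summable. The precise statement is proved in Appendix~\ref{aA}.

\begin{lemma}\label{l.resp}
Let $m,m'$ be bridges of equal charge. One can write $m'-m=c+n$, where $c$ is a test current in $V$, $n=\delta f$ has order $2$ and $f$ has order $1$, in such a way that the following holds. There are double cones $\cO_i$ with closures in $V$ and summable numbers $\varepsilon_i>0$ with this property. Let $B$ be local in $V$, let $B'\in\fM'$, and put
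\[
D_\lambda=B'\,\beta_{m+\lambda n}(B)\,,\qquad G(\lambda)=\langle\Omega,D_\lambda\Omega\rangle\,,\qquad 0\le\lambda\le1\,.
\]
Then, for all sufficiently large $R$,
\be\label{resp}
\limsup_{s\to0}\Big|\frac{G(\lambda+s)-G(\lambda)}{s}-i\big(\langle\Omega,D_\lambda\xi_R\rangle-\langle\xi_R,D_\lambda\Omega\rangle\big)\Big|\le\|B\|\,\|B'\|\sum_{i\in I}\varepsilon_i\,.
\ee
Here $I$ is the set of indices for which $\fA(\cO_i)$ does not commute with $\beta_{m+\lambda n}(B)$.
\end{lemma}

Combining the two lemmas, we arrive at our first main result.

\begin{theorem}\label{t.1}
Assume (I)--(III) and \eqref{L}. Bridges of equal charge induce unitarily equivalent representations of $\fA(V)$. In particular:
\begin{enumerate}
\item[(i)] Bridges of charge zero induce representations equivalent to the vacuum representation.
\item[(ii)] $\beta_m\alpha_\Lambda$ is equivalent to $\beta_m$ for every Lorentz transformation $\Lambda$.
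\item[(iii)] $\beta_m$ is equivalent to the vacuum representation on the spacelike complement in $V$ of every hypercone.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l.resp} with $B'=1$, so that $D_\lambda\in\fM$. The vector $k=JP\xi_R$ lies in $\cH_-$. By Huygens's principle $X(k)$ commutes with $D_\lambda$, whence $\langle\Omega,D_\lambda k\rangle=\langle k,D_\lambda\Omega\rangle$. So $\xi_R$ may be replaced by $\zeta_R$ in \eqref{resp}, and we get
\be\label{lip}
\big|\langle\Omega,(\beta_{m+\lambda n}(B)-\beta_{m+\lambda'n}(B))\Omega\rangle\big|\le\Big(2\sup_R\|\zeta_R\|+\sum_i\varepsilon_i\Big)\,|\lambda-\lambda'|\,\|B\|\,.
\ee
Thus the states $\langle\Omega,\beta_{m+\lambda n}(\,\cdot\,)\Omega\rangle$ on $\fA(V)$ depend norm continuously on $\lambda$. Their GNS representations are the $\beta_{m+\lambda n}$, and each of them generates the factor $\fM$. Factor states at a distance less than $2$ are quasi-equivalent. After finitely many steps, $\beta_m$ and $\beta_{m+n}$ are quasi-equivalent. Since $\fM$ is $\mathcal B(\cH)$ or of type III, they are unitarily equivalent. By Lemma~\ref{l.auto}(ii), $\beta_{m+n}$ is equivalent to $\beta_{m'}$.

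Part (i) is the case $m=0$, and (ii) follows from $\beta_m\alpha_\Lambda=\alpha_\Lambda\beta_{\Lambda^{-1}m}$. As to (iii), a hypercone is the causal completion of a hyperbolic cone on a time shell \cite{BR}. It contains a region
\be\label{cap}
\Sigma\cap\{t>t_0,\ \hx\in C\}
\ee
for some spherical cap $C$ and large $t_0$. Every such region supports a bridge with the charge of $m$. To obtain one, cut off \eqref{radial} at small $t$, boost $\delta m$ into the region, and adjust the divergence by a test current. Now apply Lemma~\ref{l.auto}(i).
\end{proof}

Assumption (III) serves to construct the automorphisms, but the mechanism does not depend on it. Under (I), (II) and \eqref{L} alone, the same computation shows that the vector states of $e^{i\lambda F(\chi_Rf)}\Omega$ on $\fM$ are Lipschitz in $\lambda$ with constant $2\|\zeta_R\|$. So if the adjoint actions of these plain exponentials converge to automorphisms of $\fA(V)$ for all $\lambda$, the limits are equivalent to the vacuum representation as well.

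The spectral condition, by contrast, cannot be relaxed. This is shown in Appendix~\ref{aC}.

\begin{proposition}\label{p.sharp}
Every non-zero tempered measure $\mu$ occurs in a theory satisfying (I)--(III) with $\cQ=\{0\}$. If $\mu$ violates \eqref{L}, this theory has a conserved bridge whose representation of $\fA(V)$ is disjoint from the vacuum representation.
\end{proposition}

\section{Gauss's law in light cones}\label{s4}

It remains to show that the restriction to light cones does not also erase the charge. Let $u=t-r$, $v=t+r$ and $E_i=F_{0i}$. Let $h$ be a smooth real function on the sphere, and let $\varphi,\psi$ be test functions on $\RR_+$ with integral $1$ such that $v>2u$ on the support of $\varphi(u)\psi(v)$. The weighted electric flux is
\be\label{flux}
\Phi(h)=\int\! du\,dv\ \varphi(u)\,\psi(v)\int\! d\hx\ r^2\,h(\hx)\ \hx\cdot\bs E(t,r\hx)\,.
\ee
That flux operators need a suitable time average is known from the Minkowskian theory \cite{MS}. We average over many scales of $u$ and $v$, which makes the flux almost invariant under the modular group of $\cH_+$.

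Fix $\theta\in\RR$ and a function $h$ that equals $\theta$ for $\hat x_3\ge1/4$ and vanishes for $\hat x_3\le-1/4$. Fix also a time translation $a\ge0$. We use the two overlapping regions
\be
N_\pm=\{x\in V:\ r>1,\ u<a+1,\ \pm\hat x_3>-1/2\}\,.
\ee
The proof of the following lemma is given in Appendix~\ref{aB}.

\begin{lemma}\label{l.flux}
Assume \eqref{U}. There are functions $\varphi_j,\psi_j$, with supports tending to $0$ and $\infty$ respectively, whose flux operators $\Phi_j$ have the following properties. Let $\eta_j=P\Phi_j(h)\Omega$.
\begin{enumerate}
\item[(i)] $\|\Phi_j(h)\Omega-J\eta_j\|\to0$ and $\|\Phi_j(h-\theta)\Omega-J\eta_j\|\to0$.
\item[(ii)] There are vectors $k_j\in U(a+1)\cH_-$ and unitaries $K_j\in\fA(N_+\cap N_-)$, localized at $v\to\infty$, such that
\[
\|U(a)\eta_j-\eta_j-k_j\|\to0\,,\qquad\|(K_j-W(k_j))\Omega\|\to0\,.
\]
\end{enumerate}
\end{lemma}

We put $Y_j^+=e^{i\Phi_j(h)}$ and $Y_j^-=e^{i\Phi_j(h-\theta)}$. For large $j$, the operators $Y_j^\pm$ and $\alpha_a(Y_j^\pm)$ lie in $\fA(N_\pm)$, and $Y_j^\pm$ commutes with any given operator that is local in $V$. The unitaries
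\be
T_j=(Y_j^-)^*\,Y_j^+
\ee
are exponentials of $\theta$ times the total flux, assembled from two hemispheres.

\begin{proposition}\label{p.flux}
Assume (I)--(III) and \eqref{U}. For every bridge $m$ of charge $q$, the operators $\beta_m(\alpha_a(T_j))$ converge strongly to $e^{i\theta Zq}\,1$.
\end{proposition}

\begin{proof}
\emph{Choice of the bridge.} By Theorem~\ref{t.1} it suffices to treat one bridge of charge $q$. Choose two such bridges $m_\pm$ in the regions \eqref{cap} with caps $\pm\hat x_3>3/4$. If $x\in N_\mp$ and $x'$ lies in the region of $m_\pm$, then $\hx\cdot\hx'\le c_0$ for a constant $0<c_0<1$, and
\[
(x-x')^2\le2(a+1)t+\tau_2^2-2(1-c_0)\,t\,t'<0
\]
for large $t_0$. So the region of $m_\pm$ is spacelike to $N_\mp$, which contains the region of $m_\mp$. Taking closures inside these regions, \eqref{fact} gives $\beta_{m_+-m_-}=\beta_{m_+}\beta_{-m_-}$. Hence $\pi=\beta_{m_+}$ is the identity on $\fA(N_-)$ and agrees with $\beta_{m_+-m_-}$ on $\fA(N_+)$. By Theorem~\ref{t.1}(i), $\pi$ is normal on both algebras.

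Apply Lemma~\ref{l.resp} to the bridges $0$ and $m_+-m_-=c+n$, with $n=\delta f$. By Lemma~\ref{l.auto}(ii) we have, for large $j$,
\be\label{piY}
\pi(Y_j^-)=Y_j^-\,,\qquad\pi(Y_j^+)=\beta_n(Y_j^+)\,.
\ee

\emph{The photon contribution.} For a test current $w$, let $\mathsf F_w$ be the curl of the convolution of $w$ with the massless commutator function. Its sign is fixed by $\sigma(PF(f')\Omega,PF(f'')\Omega)=Z\,\mathsf F_{\delta f'}(f'')$. This classical field vanishes spacelike to $\supp w$. The divergence of its electric part is the convolution of $\delta w$ with the solution of the wave equation whose Cauchy data are the Dirac measure and $0$. So its flux through a sphere spacelike to $\supp\delta w$ equals the enclosed charge, cf.\ \cite{BCRV21}.

Let $j$ be large, and then $R$ large. The support of $\Phi_j(h)$ is spacelike to $c$, to $m_-$ and to $\Sigma\cap\{t\ge R\}$. On it, $\mathsf F_{\delta(\chi_Rf)}$ therefore agrees with $\mathsf F_{\hat m_+}$ for a distant closure $\hat m_+$. On the spheres in \eqref{flux}, the latter field vanishes wherever $h\ne\theta$, and its total flux is $q$. Consequently
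\be\label{pair}
\sigma(J\eta_j,JP\xi_R)=\sigma(P\xi_R,\eta_j)=\theta Zq\,.
\ee

\emph{The cone $V$.} By \eqref{comm} and Lemma~\ref{l.flux}(i), the operators $Y_j^\pm-W(J\eta_j)$ and their adjoints tend to $0$ on $\Omega$. They eventually commute with each operator local in $V$, so they tend to $0$ strongly. Put
\[
D_{j,\lambda}=W(J\eta_j)^*\,\beta_{\lambda n}(Y_j^+)\,,\qquad G_j(\lambda)=\langle\Omega,D_{j,\lambda}\Omega\rangle\,.
\]
For fixed $\lambda$, the weak limit points of $D_{j,\lambda}$ commute with $\fA(V)$. They are also limit points of $\beta_{\lambda n}(Y_j^+)(Y_j^+)^*\in\fM$. Hence they are multiples of $1$.

Insert $\xi_R=JP\xi_R+\zeta_R$ into \eqref{resp}. By the Weyl relations and \eqref{pair}, the first term contributes $i\theta Zq\,G_j(\lambda)$. By Lemma~\ref{l.lin}, a subsequence of $\zeta_R$ converges weakly to some $\zeta\perp\Omega$, which does not depend on $j$. Thus $G_j$ is Lipschitz, and almost everywhere
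\be
|G_j'(\lambda)-i\theta Zq\,G_j(\lambda)|\le|\langle\Omega,D_{j,\lambda}\zeta\rangle|+|\langle\zeta,D_{j,\lambda}\Omega\rangle|+\sum_{i\in I_{j,\lambda}}\varepsilon_i\,.
\ee
The right hand side is uniformly bounded. It tends to $0$ for each $\lambda$, because the limit points of $D_{j,\lambda}$ are scalars and each index eventually leaves $I_{j,\lambda}$. Since $G_j(0)\to1$, dominated convergence yields $G_j(1)\to e^{i\theta Zq}$. The $D_{j,1}$ are unitary, so they converge strongly to this number. With \eqref{piY} we obtain
\be\label{zero}
\pi(Y_j^+)-e^{i\theta Zq}\,\pi(Y_j^-)\to0\quad\text{strongly.}
\ee

\emph{The cone $V+a$.} Write $\approx$ for vectors whose difference tends to $0$. Lemma~\ref{l.flux}(i) implies $\eta_j\approx J\eta_j$, so $U(a)J\eta_j\approx J\eta_j+k_j$ by part (ii). As $K_j$ commutes with $W(J\eta_j)$,
\[
\alpha_a(Y_j^\pm)\Omega\approx W(U(a)J\eta_j)\Omega\approx z_j\,W(J\eta_j)W(k_j)\Omega\approx z_j\,K_jY_j^\pm\Omega\,,
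\]
with phases $z_j$ that are the same for both signs. So the unitaries $z_j\,\alpha_a(Y_j^\pm)^*K_jY_j^\pm\in\fA(N_\pm)$ tend to $1$ on $\Omega$. They eventually commute with each operator local in $V+(a+1)$, hence tend to $1$ strongly. Since $\pi$ is normal on $\fA(N_\pm)$,
\[
\pi(\alpha_a(Y_j^\pm))-z_j\,\pi(K_j)\,\pi(Y_j^\pm)\to0\quad\text{strongly.}
\]
Thus \eqref{zero} holds also with $\alpha_a(Y_j^\pm)$ in place of $Y_j^\pm$, which is the assertion.
\end{proof}

The flux therefore measures $Zq$, the charge screened by vacuum polarization. Any cone $V+x$ contains $V+a$ for large $a$. If $Z>0$ and $q\ne q'$, we can choose $\theta$ with $e^{i\theta Zq}\ne e^{i\theta Zq'}$. The sequence $\alpha_a(T_j)\in\fA(V+x)$ then has different scalar limits in the two representations, so these are disjoint. Together with Theorem~\ref{t.1}, this establishes the following classification.

\begin{theorem}\label{t.3}
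Assume (I)--(III), \eqref{U} and $Z>0$. Let $m,m'$ be bridges and $x\in\overline V$. The restrictions of $\beta_m$ and $\beta_{m'}$ to $\fA(V+x)$ are unitarily equivalent if the charges agree, and disjoint otherwise.
\end{theorem}

\section{Conclusions}

We have seen that the quenching of infrared clouds, found in \cite{BCRV} for external charges, persists in interacting theories. An observer in a light cone cannot sharply determine the shape of a gauge bridge, even with access to all observables of the matter fields. The charge classes are Lorentz invariant, and their localizability in arbitrary hypercones is derived from local properties. Whether this mechanism is guaranteed to work can be read off from the vacuum two-point function.

\medskip
In one respect dynamical charges differ from external ones. In \cite[Prop.~4.4]{BCRV} the charged states are normal relative to the vacuum on light cones. Here the charge remains measurable at all later times. The reason is that a dynamical charge can be displaced by local observables, which gives normality on the two overlapping regions $N_\pm$. Condition \eqref{U} then prevents any loss of charge through light-like infinity.

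\medskip
The results are model independent consequences of (I)--(III). We know of no constructed theory having both $Z>0$ and non-zero charges, since that would amount to a construction of quantum electrodynamics. We have not treated the energy of the charged representations or bridges running to spacelike infinity. Nor do we assert that the intertwiners in Theorem~\ref{t.1} can be chosen in $\fM$.

\begin{appendix}

\section{Appendix}\label{aA}

This appendix contains the arguments based on the factorization rule.

\medskip\noindent
\emph{Proof of Lemma~\ref{l.auto}.} Let $\rho=\delta m$ and $\Sigma_R=\Sigma\cap\{t\ge R\}$. Every compact subset of $V$ is spacelike to $\Sigma_R$ for large $R$.

Closures exist for large $R$. For a suitable boost $\Lambda$ and some $R'$, the function $\delta(\chi_{2R}m)-\rho+\Lambda\rho$ has support in the connected open set $\mathrm{int}\,\Sigma\cap\{R<t<R'\}$. Its integral vanishes, so it is the divergence of a test current supported there. Subtracting this current from $\chi_{2R}m$ gives a closure with divergence $\rho-\Lambda\rho\in\cQ$. The bound $R'$ depends only on $R$, $\rho$ and $\Sigma$.

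Choose $R_1$ such that $\Sigma_{R_1}$ is spacelike to $\cO$ and to $\supp\rho$, and let $m_1$ be such a closure at radius $R_1$. Choose $R_2$ such that $\Sigma_{R_2}$ is spacelike to $\Sigma\cap\{t\le R_1'\}$, and let $m^\circ$ be such a closure at radius $R_2$. Given any closure $\hat m$ at radius $R_2$, put $m_0=m^\circ-m_1$ and $m_2=\hat m-m^\circ$. Relation \eqref{fact} applies in both orders:
\[
S(\hat m)\doteq S(\hat m-m_1)S(m_0)^*S(m^\circ)\doteq S(m^\circ)S(m_0)^*S(\hat m-m_1)\,.
\]
The currents $\hat m-m_1$ and $m_0$ have support in $\Sigma_{R_1}$, so their unitaries commute with $B$. Hence $S(\hat m)$ and $S(m^\circ)$ have the same adjoint action on $B$, and so have their inverses. This proves the first part. Item (i) follows from (III)(a).

For (ii), let the bridges be $m$ and $m+c$, and take $\Sigma_{R_1}$ spacelike to $\supp c$ and $\supp\rho$. Then \eqref{fact} gives $S(\hat m+c)\doteq S(\hat m)\,S(m_1)^*S(m_1+c)$ for all closures $\hat m$ of larger radius. \qed

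\medskip\noindent
\emph{Proof of Lemma~\ref{l.resp}.} We first construct a right inverse $\mathsf H$ of $\delta$ on conserved currents in the slab. Identify the slab with $[\tau_1,\tau_2]\times\mathbb H^3$, and let $y$ be the distance from the origin in the hyperbolic space $\mathbb H^3$, so that $t$ is comparable to $e^y$. By Hodge duality, a conserved current is a closed three-form $\nu=d\tau\wedge\nu_2+\nu_3$. Let $\vartheta$ be a test function in $(\tau_1,\tau_2)$ with integral $1$, and put
\[
\bar\nu=\int\! d\tau\,\nu_2\,,\qquad\kappa=\int_{\tau_1}^\tau\! d\tau'\,(\nu_2-\vartheta\bar\nu)\,.
\]
Then $\bar\nu$ is closed and $\nu=\vartheta\,d\tau\wedge\bar\nu+d\kappa$. The radial Poincar\'e lemma gives $\bar\nu=d\varpi$, where $\varpi$ has only the angular components $\varpi_A=\int_0^ydy'\,\bar\nu_{yA}$. We let $\mathsf H$ assign to the current the dual of $\kappa-\vartheta\,d\tau\wedge\varpi$.

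If the current has order $2$, so has $\kappa$. The $l$-th angular derivatives of $\bar\nu_{yA}$, and their $y$-derivatives, are $O(e^{(l-1)y})$. Those of $\varpi_A$ are then $O(e^{ly})$, which means order $1$. Moreover, $\mathsf H$ is continuous in the $C^\infty$ topology on each region $y<L$, and involves only the values of the current there.

Since the charges agree, there is a test current $c_0$ in the slab such that $n_0=m'-m-c_0$ is conserved. We put $f=(1-\chi_{R_0})\,\mathsf Hn_0$, with $R_0$ to be chosen. Then $n=\delta f$ differs from $n_0$ by a test current, and its bounds of order $1$ are uniform in $R_0$.

Let $C_0=\Sigma\cap\{y\le1\}$. Choose boosts $\Lambda_i$ that map the origin onto a maximal $1/2$-separated subset of $\mathbb H^3$, and put $t_i=(\Lambda_i)^0{}_0$. Then $\sum_it_i^{-3}<\infty$. There is a partition of unity $e_i$ of the slab, subordinate to the cells $\Lambda_iC_0$, with uniformly bounded derivatives in their rest frames. Put $f_i=e_i\chi_Rf$ and $n_i=\delta f_i$. Only finitely many are non-zero.

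Choose $L$ such that $\Sigma\cap\{y\ge L\}$ is spacelike to $C_0$. Let $e(y)$ be smooth, equal to $1$ for $y\le L$ and to $0$ for $y\ge L+1$. Let $\cO$ be a double cone with closure in $V$ which contains $\Sigma\cap\{y\le L+2\}$, and put $\cO_i=\Lambda_i\cO$. Suppose that an admissible current $w$ in the slab is conserved in $\cO$. Then $w^\circ=\delta(e\,\mathsf Hw)$ is conserved, has support in $\cO$, and $w-w^\circ$ is spacelike to $C_0$. So \eqref{fact} gives
\be\label{loc}
S(w+n')\doteq S(w)\,S(w^\circ)^*S(w^\circ+n')
\ee
for conserved $n'$ with support in $C_0$. By covariance the same holds in each cell.

We now take $R_0$ so large that two conditions hold for all cells meeting $\supp f$ and all $\lambda\in[0,1]$. The current $m+\lambda n$ is conserved in $\cO_i$, and its local replacement has seminorm at most $1/2$ in the rest frame of the cell. With $R_0$ fixed, this seminorm is $\lesssim t_i^{-2}$, and that of $n_i$ is $\lesssim t_i^{-1}$.

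By Lemma~\ref{l.auto}, the set $I$ is contained in a finite set independent of $\lambda$. Let $R$ be so large that $\chi_R=1$ on the corresponding $\cO_i$. Let $\hat m$ be a closure of $m$ at a radius beyond all $\cO_i$ with $f_i\ne0$. Then $w_\lambda=\hat m+\lambda\,\delta(\chi_Rf)$ is a closure of $m+\lambda n$ at radius $R$, and for large $R$ it implements $\beta_{m+\lambda n}$ on $B$. We add the currents $s\,n_i$ to $w_\lambda$ one at a time, beginning with $i\notin I$. By \eqref{loc},
\[
S(w_{\lambda+s})\doteq S(w_\lambda)\prod_{i\notin I}\Gamma_i\prod_{i\in I}\Gamma_i\,,\qquad\Gamma_i\in\fA(\cO_i)\,.
\]
The first product commutes with $D_\lambda$, and all factors commute with $B'$. Hence $G(\lambda+s)=\langle\Gamma\Omega,D_\lambda\Gamma\Omega\rangle$, where $\Gamma=\prod_{i\in I}\Gamma_i$. For $i\in I$, condition \eqref{reg} yields
\[
\|\Gamma_i\Omega-\Omega-isF(f_i)\Omega\|\le c_1|s|\,t_i^{-3}+O(s^2)\,,
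\]
with $c_1$ independent of $i$, $\lambda$, $R$ and $B$. In particular $\Gamma_i\to1$ strongly as $s\to0$, since $\Omega$ is separating for $\fA(\cO_i)$. Writing $\Gamma-1$ as a telescoping sum, we find
\[
\Big\|\Gamma\Omega-\Omega-is\sum_{i\in I}F(f_i)\Omega\Big\|\le c_1|s|\sum_{i\in I}t_i^{-3}+o(s)\,.
\]
For $i\notin I$ the operator $F(f_i)$ commutes with $D_\lambda$, so $F(f_i)\Omega$ does not contribute to the bracket in \eqref{resp}. This proves \eqref{resp} with $\varepsilon_i=2c_1t_i^{-3}$. \qed

\section{Appendix}\label{aB}

We now establish the estimates involving the two-point function. Given $p$ of mass $M$, put $\hp=\bs p/|\bs p|$ and $b=t-\hp\cdot\bs x$. Then $px=(\omega-|\bs p|)t+|\bs p|b$. Since $0<b\le2t$ in $V$ and $\omega-|\bs p|\ge M^2/2\omega$,
\be\label{px}
px\ge\tfrac14\,(\omega b+M^2t/\omega)\,.
\ee
The Euler operator $x\partial$ multiplies $e^{ipx}$ by $ipx$ and preserves the bounds on all amplitudes below. By partial integration we may therefore insert any power of $(1+px)^{-1}$ when estimating their Fourier transforms. The exponent $N$ is arbitrary and may change from line to line. The substitution $\omega=MRe^s$ shows that, for all $R>0$,
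\be\label{ell}
\int_0^\infty\frac{d\omega}\omega\Big(1+\frac\omega R+\frac{M^2R}\omega\Big)^{-2N}\lesssim\ell(M):=(1+M)^{-N}\big(1+\log^+(1/M)\big)\,.
\ee

\medskip\noindent
\emph{Proof of Lemma~\ref{l.lin}.} Let $n=\delta f$. Then $n_R=\delta(\chi_Rf)=\chi_Rn+w_R$, with the return current $w_R^\mu=f^{\mu0}\partial_0\chi_R$.

We begin with $M>0$. In the slab, $dx=\tau\,d\tau\,d\phi\,dt\,db$, where $\phi$ is the azimuth about $\hp$ and $\tau_1^2/2t\le b\le2t$. So $px\gtrsim\omega/t+M^2t/\omega\ge2M$. For a spatial unit vector $\bs e$, order $2$ implies $|\bs e\cdot\bs n|\lesssim t^{-2}(1+|\bs e\cdot\bs x|)$. The component of $\bs x$ transverse to $\hp$ has length at most $(2bt)^{1/2}$. Thus, by \eqref{px},
\[
|\bs n_T|+(M/\omega)|n_L|\lesssim t^{-3/2}b^{1/2}+M/(\omega t)\lesssim t^{-3/2}\,\omega^{-1/2}\,(px)^{1/2}\,.
\]
For $\chi_Rn$, the square root of the bracket in \eqref{KL} is therefore bounded by a constant times
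\[
\frac{\omega^{-1/2}}{(1+M)^{N}}\int_{\tau_1}^\infty\! dt\ \frac{t^{-3/2}\min(t,1/\omega)}{(1+\omega/t)^{2}}\lesssim\frac{\min(\omega^{-1},\omega^{-2})}{(1+M)^{N}}\,.
\]
Integrating the square against $\omega\,d\omega$ over $\omega\ge M$ gives $\|\chi_Rn\|_M^2\lesssim\ell(M)$.

The current $w_R$ has order $1$, uniformly in $R$, and support in $R\le t\le2R$. Its time component vanishes, so its Euclidean length equals its Lorentz invariant length, which is $O(1/R)$. Hence
\be\label{ret}
|\tilde{\bs w}_R(p)|\lesssim\omega^{-1}(1+\omega/R+M^2R/\omega)^{-N}\,,
\ee
and $\|w_R\|_M^2\lesssim\ell(M)$ by \eqref{ell}. Altogether $\|(1-P)\xi_R\|^2\lesssim\int d\mu_c\,\ell$, which is finite by \eqref{L}.

For the photon part we use \eqref{ent}. Dilations act on currents by $n(x)\mapsto e^{-3s}n(e^{-s}x)$. So the right hand side of \eqref{ent} is a fixed multiple of the symplectic product of $P\xi_R$ with its derivative under dilations. Up to a sign, this product is $Z$ times the integral of $n_R$ against the Lie derivative, along $x\partial$, of a potential of $\mathsf F_{n_R}$. By Cartan's formula and $\delta n_R=0$,
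\[
\|P\xi_R-JP\xi_R\|^2\lesssim\Big|\int\! dx\ n_R^\mu\,x^\nu\,(\mathsf F_{n_R})_{\nu\mu}\Big|\lesssim\|n_R\|_2\,\|\mathsf F_{n_R}\|_2\,.
\]
Here $\|\cdot\|_2$ is the $L^2$-norm on the slab, with components taken in the local rest frames. The field $\mathsf F_{n_R}$ is, up to a sign, the difference of the retarded and advanced Maxwell fields of $n_R$. These have compact support on each time shell and vanish for small and large $\tau$, respectively. The cone $V$ is conformal to the static spacetime $\RR\times\mathbb H^3$ with time $\log\tau$, and Maxwell's equations are conformally invariant. So the energy inequality gives $\|\mathsf F_{n_R}\|_2\lesssim\|n_R\|_2$. Finally,
\[
\|n_R\|_2^2\lesssim\int_{\tau_1}^\infty t\,dt\ t^{-4}+\int_R^{2R}t\,dt\ t^{-2}\lesssim1\,,
\]
which completes the proof. \qed

\medskip\noindent
\emph{Proof of Lemma~\ref{l.flux}.} Let $\nu$ be a test function in $(1,2)$ with integral $1$, let $\nu_s(u)=e^{-s}\nu(e^{-s}u)$, and put
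\[
\varphi_j=\frac1j\int_j^{2j}\! ds\,\nu_{-s}\,,\qquad\psi^L=\frac1L\int_L^{2L}\! ds\,\nu_s\,.
\]
Then $\int du\,u\,\varphi_j^2\lesssim1/j$ and $\int dv\,v\,(\psi^L)^2\lesssim1/L$. We will take $\psi_j=\psi^{L_j}$, where $L_j\ge j$ is so large that the errors below which vanish for $L\to\infty$ are smaller than $1/j$.

\emph{Photon part.} One has $\Phi(h)=\bs E(\bs g)$ with $\bs g=2\varphi(u)\psi(v)h(\hx)\hx$. The corresponding conserved current has $\tilde{\bs n}=i\omega\tilde{\bs g}$. Let $z=\hp\cdot\hx$, and let $\bs H(z)$ be the azimuthal integral of the transverse part of $h\hx$. It is smooth on $[-1,1]$, uniformly in $\hp$. It vanishes at $z=\pm1$, and $\bs H'(1)=-2\pi\nabla h(\hp)$, where $\nabla$ is the gradient on the sphere. For constant $h$ it is zero, so $P\Phi(h-\theta)\Omega=P\Phi(h)\Omega=:\eta$. For $M=0$, a partial integration in $z$ gives $\tilde{\bs n}_T=\int db\,e^{i\omega b}\bs\gamma(b)$ with
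\[
\bs\gamma(b)=\int_{u<b<v}\! du\,dv\ \varphi(u)\psi(v)\,\bs H'\big((t-b)/r\big)\,.
\]
Since $r\ge v/4$,
\be\label{gam}
\bs\gamma'=\varphi\,\bs H'(1)+\bs\epsilon\,,\qquad|\bs\epsilon(b)|\lesssim|\psi(b)|+\int_b^\infty\frac{dv}v\,|\psi(v)|\,.
\ee
On these profiles, dilations act by rescaling $b$, and $\sigma$ is a multiple of $\int d\hp\,db\ \bs\gamma_1\cdot\bs\gamma_2'$. So \eqref{ent} and Hardy's inequality give
\be\label{small}
\|\eta-J\eta\|^2\lesssim\int\! d\hp\,db\ b\,|\bs\gamma'|^2\lesssim\int\! du\,u\,\varphi^2+\int\! dv\,v\,\psi^2\,,
\ee
which tends to $0$ along our sequence.

\emph{Continuous part.} Fix $\varphi$ and let $\psi=\nu_s$ with $R=e^s$ large. Constants may now depend on $\varphi$ and $a$. On the support of $\bs g$, both $t$ and $r$ are comparable to $R$, and $b\ge u\gtrsim1$. Also $|dz|=db/r$ and $|\bs H(z)|\lesssim1-z\le b/r$. With $\mathsf d=(1+\omega+M^2R/\omega)^{-N}$, inequality \eqref{px} yields
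\[
\omega|\tilde{\bs g}_T|\lesssim\omega^{-1}\mathsf d\,,\qquad M|\tilde g_L|\lesssim MR\,\omega^{-1}\mathsf d\,.
\]
By \eqref{KL} and \eqref{ell},
\[
\|(1-P)\Phi(h)\Omega\|^2\lesssim\int d\mu_c(M)\,(1+M^2R^2)\,\ell(M\sqrt R)\,.
\]
The integrand tends to $0$ as $R\to\infty$. Uniformly in $R$, it is $\lesssim M^{-2}$ and decays rapidly for large $M$. By \eqref{U} the integral tends to $0$. The same holds for $h-\theta$ and, by averaging, for $\psi^L$ as $L\to\infty$. Together with \eqref{small}, this proves (i).

\emph{Translation.} Fix $\varphi=\varphi_j$, which has support in $(0,1)$. The function $\Theta(u)=\int_0^udu'\,(\varphi(u'-a)-\varphi(u'))$ is a test function in $(0,a+1)$. Let $k$ be the photon vector with profile $\Theta\,\bs H'(1)$. The unitary $U(a)$ shifts profiles by $a$. As $|e^{i\omega a}-1|^2/\omega\le2a$, relation \eqref{gam} and Hardy's inequality show that, for $\psi=\psi^L$,
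\[
\|U(a)\eta-\eta-k\|^2\lesssim\int\! d\hp\,db\,|\bs\epsilon|^2\lesssim\int\! dv\,(\psi^L)^2\to0\qquad(L\to\infty)\,.
\]

Next, let $\Xi_L=\bs E(\bs g_1)$ with $\bs g_1=2\,\Theta(u)\psi^L(v)\,r^{-1}\nabla h(\hx)$. For large $L$ it is localized in $N_+\cap N_-$. We claim that $\Xi_L\Omega\to k$. By averaging, we may again replace $\psi^L$ by $\nu_s$. As above, $\omega|\tilde{\bs g}_1|\lesssim\mathsf d$. So the continuous part tends to $0$, and for the photon part pointwise convergence suffices. Let $\bs H_1(z)$ be the azimuthal integral of the transverse part of $\nabla h$. For $M=0$,
\[
i\omega\,\tilde{\bs g}_{1,T}=\int\! du\,dv\ \Theta(u)\,\nu_s(v)\Big(-e^{i\omega u}\bs H_1(1)+e^{i\omega v}\bs H_1(-1)+\int_{-1}^1\! dz\ e^{i\omega(t-rz)}\bs H_1'(z)\Big).
\]
The last two terms vanish for $s\to\infty$ by the Riemann--Lebesgue lemma. Since $-\bs H_1(1)=-2\pi\nabla h(\hp)=\bs H'(1)$, the claim follows.

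Let $V_1=V+(a+1)$. The operators $\Xi_L$ eventually commute with each observable local in $V_1$. So $k$ is symplectically orthogonal to $U(a+1)\cH_+$, that is, $k\in U(a+1)\cH_-$. For $B$ local in $V_1$ we get
\[
\Xi_LB\Omega\to Bk=X(k)B\Omega\,.
\]
These vectors $B\Omega$ form a core for $X(k)$. Indeed, their graph closure contains $\fA(V_1)''\Omega$ and is stable under $\fA(V_1)''$. It thus contains the coherent vectors of the outgoing fields localized in $V_1$, which span a core for the number operator of the Fock space. Hence it contains all $BW(sk)\Omega$ with $s\in\RR$. The span of these vectors is dense and stable under $W(sk)$, so it is a core.

Convergence on a core implies that $e^{i\Xi_L}\to W(k)$ strongly. Taking $k_j=k$ and $K_j=e^{i\Xi_{L_j}}$ proves (ii). \qed

\section{Appendix}\label{aC}

We finally prove Proposition~\ref{p.sharp}. Let $\cH_M$ be the completion of the conserved test currents in the seminorm $\|\cdot\|_M$. Consider the Fock space over $\int^\oplus d\mu(M)\,\cH_M$, with Weyl operators $\mathsf W$, and write $[n]$ for the one-particle vector of a conserved test current $n$. For a double cone $\cO$, let $\fA(\cO)$ be generated by all $\mathsf W(g(M)[n])$, where $\supp n\subset\cO$ and $g$ is a bounded real Borel function. This net of generalized free fields satisfies (I). The generator $F(f)$ of $s\mapsto\mathsf W(s[\delta f])$ satisfies (II), with measure $\mu$. For $S(n)=\mathsf W([n])$, the conditions (III) follow from the Weyl relations and the support of the commutator functions.

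Let $n$ be the current \eqref{radial} with $\varsigma\ne0$ and $\int d\hx\,\varsigma=0$. We smooth it near $r=0$ by cutting off a two-form potential. This changes it by an integrable current of compact support and gives a conserved bridge $n=\delta f$, with $f$ of order $1$. Let $\mathcal K$ be the real span of the vectors $g(M)[n']$ with $\supp n'\subset V$. Then
\[
\beta_n(\mathsf W(k))=e^{il(k)}\,\mathsf W(k)\,,\qquad l(k)=\lim_{R\to\infty}\sigma([n_R],k)\,,\quad k\in\mathcal K\,,
\]
where $n_R=\delta(\chi_Rf)$.

For $M>0$ the return current in \eqref{ret} tends to $0$ pointwise. The remaining part of $\tilde{\bs n}_R$ is, apart from the smoothing, a superposition of the integrals
\[
\bs e\int_0^\infty\! dr\ \chi_R\ e^{i\kappa r}\,e^{i\omega(\sqrt{\tau^2+r^2}-r)}\,,\qquad\kappa=\omega-\bs p\cdot\bs e\ge\omega\,(1-\hp\cdot\bs e)/2\,,
\]
with weight $\vartheta(\tau)\varsigma(\bs e)$, where $\bs e$ runs over the unit sphere. By partial integration, each scalar integral converges to $i/\kappa+O(\omega/\kappa)$ as $R\to\infty$. Since $|\bs e_T|/(1-\hp\cdot\bs e)$ is integrable on the sphere, the pointwise limit $\tilde{\bs n}$ satisfies
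\[
\tilde{\bs n}_T(p)=\frac i\omega\,\bs s(\bs p/\omega)+O(1)\,,\qquad\bs s(\bs w)=\int\! d\bs e\ \frac{\varsigma(\bs e)\,\bs e_T}{1-\bs w\cdot\bs e}\,,
\]
uniformly in $M$. The function $\bs s$ is continuous for $0<|\bs w|\le1$. On the unit sphere it is the gradient of $-\int d\bs e\,\varsigma(\bs e)\log(1-\bs w\cdot\bs e)$, whose Laplacian is $-4\pi\varsigma\ne0$. So $\bs s$ does not vanish identically there. Integrating over $c_2M\le\omega\le1/c_2$, with $c_2$ large, we obtain
\be\label{low}
\|n\|_M^2\gtrsim\log(1/M)\qquad\text{for small }M\,.
\ee

Let $\mathcal I\subset(0,\infty)$ be a compact interval. By Appendix~\ref{aB}, the vectors $1_{\mathcal I}(M)[n_R]$ are bounded, so they converge weakly to their pointwise limit. For a free field of mass $M>0$, the test functions in $V$ generate a dense real subspace of $\cH_M$ \cite{SW}. Hence the subspace $1_{\mathcal I}(M)\mathcal K$ of $\mathcal K$ is dense in the spectral subspace of $\mathcal I$. The norm of $l$ on $\mathcal K$ therefore satisfies
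\[
\|l\|^2\ge4\int_{\mathcal I}d\mu_c(M)\,\|n\|_M^2\,.
\]
If \eqref{L} fails, \eqref{low} shows that $l$ is unbounded. So there are $k_j\in\mathcal K$ with $\|k_j\|\to0$ and $l(k_j)=\pi$. The unitaries $\mathsf W(k_j)\in\fA(V)$ converge strongly to $1$ in the vacuum representation and to $-1$ in the representation $\beta_n$. The two representations are thus disjoint. \qed

\end{appendix}

\end{document}
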